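\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Vortex-Free Threshold of a Rotating Bose-Einstein Condensate of Microcavity Polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rapidly rotating polariton condensate has been reported, on numerical evidence, to lose all its vortices once the nonlinear loss $\Gamma$ exceeds a critical value. We derive this value and prove that it is sharp in the limit of fast rotation and weak coupling. It is $\Gamma^0=(1+\tau)[g-8\pi(1-\Omega)]/(\gamma\tau)$, where $g$ is the interaction, $\Omega$ the rotation frequency, $\gamma$ the gain and $\tau$ the time step of the iteration that computes the condensate. Above $\Gamma^0$, generic initial data converge to a nowhere vanishing state. Below it they keep vortices forever. Since $\Gamma^0$ depends on $\tau$, it is not a physical threshold, and we find the condition that replaces it in real time. With energy relaxation $\eta$, generic solutions become vortex free for $\eta<\gamma<\eta[1+3(1-\Omega)]$ as $\Omega\to1$, whatever the values of $g$ and $\Gamma$, and the constant $3$ is optimal. Both results rest on a new property of the lowest Landau level energy: below the first critical rotation, every critical point other than the Gaussian is a saddle.
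\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensation was first achieved in atomic vapours cooled below a microkelvin \cite{Anderson}. A decade later it was observed at a few kelvin in microcavity polaritons, the light bosons formed from excitons and cavity photons \cite{Kasprzak}. Polaritons decay, so their condensate has to be pumped, and it is commonly described by a complex Gross-Pitaevskii equation (cGPE) with gain and loss \cite{KB}. Such condensates acquire vortices easily. In this model vortices enter spontaneously when a trapped cloud is pumped over a wide spot \cite{KB,Borgh}, and in experiments they have been created by optical stirring \cite{Gnusov}.

Padhi, Duboscq, Niranjan and Soni \cite{Padhi} asked whether a polariton condensate can rotate rapidly and yet contain no vortices, a situation they sought for synthetic magnetism. They found numerically that the vortices disappear when the nonlinear loss $\Gamma$ exceeds a value $\Gamma^0$, which grows with the interaction and with the rotation. To our knowledge there has been no formula for $\Gamma^0$ and no proof that it exists. Radial states of the cGPE have been computed in \cite{Sierra} and constructed for weak pumping in \cite{HIM}. The long-time behaviour of damped rotating condensates is analysed in \cite{CMS,AS}, but these works give no criterion for the absence of vortices.

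The sharpest related results concern the energy of a conservative condensate in the lowest Landau level (LLL). G\'erard, Germain and Thomann \cite{GGT} classified its critical points with finitely many zeros and determined which of them are local minima. Schwinte \cite{Schwinte} showed that the Gaussian is the unique \emph{global} minimum up to the first critical rotation, by an inequality that also appears in \cite{LS}. This leaves open the possibility of other \emph{local} minima, in which a dissipative evolution could be trapped with its vortices. We exclude them in the optimal range (Theorem~\ref{th:land}). From this we obtain $\Gamma^0$, with convergence from generic initial data (Theorem~\ref{th:iter}), and a necessary condition valid at every coupling strength (Theorem~\ref{th:crit}). We then determine when the real-time equation removes the vortices (Theorem~\ref{th:real}).

{\it The Model}: In oscillator units and in the rotating frame, the condensate obeys
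\begin{equation}\label{cgpe}
(i-\eta)\partial_t\Psi=\big[H_\Omega+g|\Psi|^2+i(\gamma-\Gamma|\Psi|^2)\big]\Psi,
\qquad H_\Omega=-\tfrac12\nabla^2+\tfrac12 r^2-\Omega L_z ,
\end{equation}
on $\mathbb R^2$. Here $g\ge0$ is the interaction, $\gamma$ the uniform net gain (called $\gamma_{eff}$ in \cite{Padhi}) and $\Gamma\geq0$ the nonlinear loss. The equation of \cite{Padhi} has $\eta=0$. A positive $\eta$ describes energy relaxation \cite{Borgh}, taken here in the rotating frame as in \cite{Tsubota}.

Section~\ref{sec:LLL} introduces the LLL and its energy. Section~\ref{sec:iter} reduces the iteration used in \cite{Padhi} to a flow in the LLL. The equilibrium states are the subject of Sec.~\ref{sec:eq}, and the real-time dynamics that of Sec.~\ref{sec:time}. The longer proofs are in the appendices.

\section{Synthetic gauge field and the lowest Landau level}
\label{sec:LLL}

Put $z=x+iy$, $\delta=1-\Omega$, $a=\partial_z+\bar z/2$ and $b=\partial_{\bar z}+z/2$. These are two independent annihilation operators, and
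\begin{equation}
H_\Omega=1+K,\qquad K=\delta\,a^\dagger a+(2-\delta)\,b^\dagger b .
\end{equation}
At $\Omega=1$ this is the Landau Hamiltonian of the synthetic field. Its lowest level $\LL=\ker b$ consists of the square integrable functions $u=f(z)e^{-|z|^2/2}$ with $f$ entire. On $\LL$, $a$ differentiates $f$ and $a^\dagger$ multiplies it by $z$. The angular momentum $L=a^\dagger a$ has the eigenfunctions $\varphi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$, and $\|u\|_\infty^2\le\|u\|^2/\pi$. We write $\|\cdot\|$ for the $L^2$ norm and $\Pi$ for the projector onto $\LL$. Inner products are antilinear in the first entry.

Initial data are taken in the magnetic Sobolev space $X$ with norm $\|\psi\|_X=\|(1+b^\dagger b)\psi\|$. They need not lie in the LLL. After a magnetic translation this norm is locally the $H^2$ norm. Hence $X$ embeds in the continuous functions vanishing at infinity, and
\begin{equation}\label{prod}
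\|\psi_1\bar\psi_2\psi_3\|_X\le C\|\psi_1\|_X\|\psi_2\|_X\|\psi_3\|_X .
\end{equation}
We say that $\psi$ \emph{contains a vortex} if its phase winds around some circle on which $\psi\ne0$. This is an open condition in $X$, and every nonzero $u\in\LL$ with a zero satisfies it. We call $\psi$ \emph{vortex free} if it vanishes nowhere.

For $u\in\LL$ define
\[
T_uw=\Pi(|u|^2w),\qquad P=\|au\|^2,\qquad I=\int|u|^4 .
\]
We shall repeatedly use the identity
\begin{equation}\label{comm}
a\,T_uu=T_u\,au .
\end{equation}
To check it, pair with $w=p(z)e^{-|z|^2/2}$, where $p$ is a polynomial. Since $\bar ze^{-2|z|^2}=-\frac12\partial_ze^{-2|z|^2}$, an integration by parts gives $\int\bar z\,\overline{pf}\,f^2e^{-2|z|^2}=\int\overline{pf}\,ff'e^{-2|z|^2}$, which is Eq.~\eqref{comm}.

The LLL energy with real coupling $\lambda$ is
\begin{equation}\label{E}
E(u)=P+\tfrac\lambda2 I,\qquad \|u\|=1 .
\end{equation}
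The parameter called $\mu$ in \cite{GGT,Schwinte} equals $4\pi/\lambda$. A critical point satisfies
\begin{equation}\label{EL}
hu=0,\qquad h=L+\lambda T_u-\mu,\qquad \mu=P+\lambda I .
\end{equation}
Its second variation in a direction $w\perp u$ is
\begin{equation}\label{Q}
Q(w)=\RE\langle w,\mathcal Lw\rangle,\qquad
\mathcal Lw=hw+\lambda T_uw+\lambda\Pi(u^2\bar w).
\end{equation}
We call the critical point a \emph{saddle} if $Q$ takes a negative value.

\section{Iteration for the stationary states}
\label{sec:iter}

The equilibrium states of \cite{Padhi} are computed by the normalized backward Euler scheme \cite{BaoDu,GPELab}. We leave the space variable continuous. With time step $\tau$ the scheme reads
\begin{equation}\label{iter}
\Big\{1+\tau\big[H_\Omega+g|\phi^n|^2+i(\gamma-\Gamma|\phi^n|^2)\big]\Big\}\tilde\phi=\phi^n,
\qquad \phi^{n+1}=\tilde\phi/\|\tilde\phi\| .
\end{equation}
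Its fixed points, up to a phase, are the normalized solutions of
\begin{equation}\label{stat}
H_\Omega\phi+(g-i\Gamma)|\phi|^2\phi=\nu\phi,\qquad\nu\in\mathbb C .
\end{equation}
Each is a stationary state of Eq.~\eqref{cgpe} with $\eta=0$ and gain $\Gamma\int|\phi|^4$. The fixed points depend on neither $\tau$ nor $\gamma$, but their stability depends on both.

{\it The limit of fast rotation}: Let $\delta\to0$ with $c=(g-i\Gamma)/\delta$ fixed. Up to a scalar factor, one step of the scheme is the map
\begin{equation}\label{Phi}
\Phi_\delta(\psi)=\Big[1+\zeta K+\delta\zeta c\,\frac{|\psi|^2}{\|\psi\|^2}\Big]^{-1}\psi,
\qquad \zeta=\frac{\tau}{1+\tau+i\gamma\tau}.
\end{equation}
The higher Landau levels are damped at every step. In the slow time $s=n\delta$ the iterates follow
\begin{equation}\label{red1}
\partial_su=-\zeta\big(Lu+c\,T_uu/\|u\|^2\big),\qquad u\in\LL ,
\end{equation}
as proved in Lemma~\ref{lem:approx}. Set
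\begin{equation}\label{lam}
\lambda=\frac{\RE(\zeta c)}{\RE\zeta}
=\frac1{1-\Omega}\Big(g-\frac{\gamma\tau}{1+\tau}\,\Gamma\Big).
\end{equation}
For $\|u\|=1$, the right side of Eq.~\eqref{red1} is $-(\RE\zeta)(L+\lambda T_u)u$ plus $i$ times a real combination of $Lu$ and $T_uu$. By Eq.~\eqref{comm}, $\langle Lu,T_uu\rangle=\langle au,T_uau\rangle$ is real. The second part therefore changes none of $\|u\|$, $P$ and $I$. Along the normalized solution we obtain
\begin{equation}\label{lyap}
\frac{dE}{ds}=-2\,(\RE\zeta)\,\|(L+\lambda T_u-\mu)u\|^2 .
\end{equation}
Thus, despite the gain and loss, the reduced flow lowers a real energy, whose coupling is given by Eq.~\eqref{lam}.

\section{The Equilibrium State}
\label{sec:eq}

By Eq.~\eqref{lyap}, we need to know which critical points of $E$ are not saddles. The following theorem is proved in Appendix~\ref{app:A}.

\begin{theorem}\label{th:land}
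Let $\lambda\in\mathbb R$, and let $u$ be a critical point of $E$ that is neither a saddle nor a multiple of $\varphi_0$. Then $\lambda\ge8\pi$ and $\mu\ge3$. If $\lambda>8\pi$, then also $E(u)<E(\varphi_0)$.
\end{theorem}

In particular, the Gaussian is the only local minimum for $\lambda<8\pi$. Both constants are optimal, since the centred vortex $\varphi_1$ is a minimum at $\lambda=8\pi$, where it has $\mu=3$. No assumption is made on the symmetry of $u$ or on the number of its zeros.

{\it Results for varying $\Gamma$}: For $\gamma>0$, the inequality $\lambda<8\pi$ is equivalent to $\Gamma>\Gamma^0$, where
\begin{equation}\label{G0}
\Gamma^0=\frac{1+\tau}{\gamma\tau}\,\big[g-8\pi(1-\Omega)\big].
\end{equation}
The next theorem, proved in Appendices~\ref{app:B} and \ref{app:C}, concerns the full iteration \eqref{iter}.

\begin{theorem}\label{th:iter}
Fix $\tau>0$, $\gamma>0$ and the ratios $g/\delta$ and $\Gamma/\delta$, with $\Gamma\ne\Gamma^0$. There is an open dense set $\mathcal O\subset X$ with the following property. For each compact $\mathcal C\subset\mathcal O$ there is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and $\phi^0=\psi/\|\psi\|$ with $\psi\in\mathcal C$:

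(i) if $\Gamma>\Gamma^0$, then $\phi^n$ converges exponentially in $X$, up to phases, to a radial vortex-free solution of Eq.~\eqref{stat}, which is asymptotically stable and independent of $\psi$;

(ii) if $\Gamma<\Gamma^0$, then $\phi^n$ contains a vortex for all sufficiently large $n$.
\end{theorem}

{\it Results for varying $g$ and $\Omega$}: The critical loss increases with both parameters, as reported in \cite{Padhi}. That work uses $\tau=0.1$ and $\gamma=20$, for which $\Gamma^0=0.55\,[g-8\pi(1-\Omega)]$. At $g=30$ and $\Omega=0.95$ this gives $\Gamma^0\approx15.8$, and \cite{Padhi} indeed finds that $\Gamma=20$ is above the threshold. Such couplings lie outside the regime of Theorem~\ref{th:iter}, so this is only a consistency check. At critical rotation, however, the same formula gives a necessary condition at every coupling.

\begin{theorem}\label{th:crit}
Let $\Omega=1$, $\tau>0$, $\gamma\ge0$, and let $g,\Gamma\ge0$ be not both zero. If $\gamma\tau\Gamma\le(1+\tau)g$, then every fixed point $\phi\in X$ of the iteration \eqref{iter} is linearly unstable.
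\end{theorem}

{\it Proof.} Pairing Eq.~\eqref{stat} with $\phi$ gives $\RE\nu\ge1+gI$ and $\IM\nu=-\Gamma I$, where $I=\int|\phi|^4$. Put $\beta=1+\tau(\nu+i\gamma)$ and $\beta_0=1+\tau(1+i\gamma)$. Multiplication by a continuous function vanishing at infinity is compact from $X$ to $L^2$. The linearized iteration therefore differs from $\beta[1+\tau(H_1+i\gamma)]^{-1}$ by a compact operator, and the removal of norm and phase is a finite-rank change. On the infinite-dimensional space $\LL$ this operator equals $\beta/\beta_0$. Since
\[
|\beta|^2-|\beta_0|^2\ge2\tau I\big[(1+\tau)g-\gamma\tau\Gamma\big]+\tau^2I^2(g^2+\Gamma^2)>0,
\]
the essential spectral radius of the linearization exceeds one. $\square$

{\it Results for varying $\tau$}: If $g>8\pi(1-\Omega)$, then $\Gamma^0$ diverges as $\tau\to0$. It also diverges as $\gamma\to0$, although in continuous imaginary time $\gamma$ only produces a phase. In this regime the removal of vortices by $\Gamma$ is therefore caused by the finite step. The reason is that $\IM\zeta<0$ in Eq.~\eqref{Phi}, whereas forward evolution in real time has $\IM\zeta>0$. The iteration contains some evolution backward in time, during which the nonlinear loss acts as a gain.

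\section{Time-evolution}
\label{sec:time}

We now ask when the physical dynamics removes the vortices. For $\eta=0$, the rotation can be eliminated from Eq.~\eqref{cgpe} by a change of frame, so it has no effect on the number of vortices. We therefore take $\eta>0$. Condensation then begins at $\gamma=\eta$, and we measure the pump above this point by $A$:
\[
\gamma=\eta\,[1+A(1-\Omega)] .
\]
The substitution $\Psi=\sqrt\delta\,e^{-i(1+A\delta)t}\psi$ turns Eq.~\eqref{cgpe} exactly into
\begin{equation}\label{real}
\partial_t\psi=-\zeta\big[K+\delta(c|\psi|^2-A)\big]\psi,
\qquad\zeta=\frac1{\eta-i},\quad c=g-i\Gamma .
\end{equation}
Here $g$ and $\Gamma$ need not be small. In the slow time $s=\delta t$ the reduced flow is
\begin{equation}\label{red2}
\partial_su=-\zeta\,(L-A+c\,T_u)u .
\end{equation}
The computation that led to Eq.~\eqref{lyap} now gives
\begin{equation}\label{F}
\frac{dF}{ds}=-2\,(\RE\zeta)\,\|(L-A+\lambda T_u)u\|^2,
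\qquad F=P-A\|u\|^2+\tfrac\lambda2I,
\end{equation}
with $\lambda=\RE(\zeta c)/\RE\zeta=g+\Gamma/\eta$.

A nonzero critical point $u$ of $F$ gives a critical point $u/\|u\|$ of $E$, with coupling $\lambda\|u\|^2$ and $\mu=A$. If the latter is a saddle, so is the former. The point $u=0$ is a saddle for $A>0$. Hence Theorem~\ref{th:land} shows that for $0<A<3$ the only critical point that is not a saddle is $u_0=\sqrt{2\pi A/\lambda}\,\varphi_0$, up to a phase. This leads to the following result, also proved in Appendices~\ref{app:B} and \ref{app:C}.

\begin{theorem}\label{th:real}
Fix $\eta>0$, $g\ge0$, $\Gamma>0$ and $A>0$, and solve Eq.~\eqref{cgpe} with $\Psi(0)=\sqrt\delta\,\psi$.

(i) If $A<3$, there is an open dense set $\mathcal O\subset X$ such that, for each compact $\mathcal C\subset\mathcal O$ and all sufficiently small $\delta$, the solutions with $\psi\in\mathcal C$ converge exponentially, up to phases, to one radial vortex-free stationary state.

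(ii) If $A>3$, there is a nonempty open set of $\psi$ such that, for all sufficiently small $\delta$, the solution contains a vortex at all large times.

(iii) If $3<A<4$ and $\delta$ is small, a vortex-free stationary state and a stationary state containing a vortex are both asymptotically stable, up to phases.
\end{theorem}

{\it Results for $\gamma$ and $\Gamma$}: The threshold $A=3$ involves neither $g$ nor $\Gamma$. To leading order the vortex-free state holds $N=2\pi A\delta/\lambda$ particles, so the condition $A<3$ can also be written as
\begin{equation}
(g+\Gamma/\eta)\,N<6\pi(1-\Omega).
\end{equation}
At a given particle number, a larger loss narrows the vortex-free range. This is opposite to its effect in the iteration.

\section{Conclusion}

In the limit of fast rotation and weak coupling, the critical loss reported in \cite{Padhi} exists and is given by Eq.~\eqref{G0}. It separates generic convergence to a vortex-free state from generic persistence of vortices, but its value is set by the time step. In real time the control parameter is the pump. Generic solutions lose their vortices for $\eta<\gamma<\eta[1+3(1-\Omega)]$, and the system is bistable when the constant $3$ is replaced by any number between $3$ and $4$.

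Theorems~\ref{th:land} and \ref{th:crit} involve no small parameter. Theorems~\ref{th:iter} and \ref{th:real} are asymptotic, with a bound on $1-\Omega$ that is not explicit and depends on the compact set of data. They do not cover the borderline cases, nor the particular initial state of \cite{Padhi}, which tends to $\varphi_1$ as $\Omega\to1$. A sufficient condition at strong coupling remains to be found, as does the effect of a finite pump spot.

\appendix

\section{Second variation in the lowest Landau level}
\label{app:A}

{\it The relative angular momentum}: We use the standard two-body description of the contact interaction in the LLL (see, e.g., \cite{LS}). Let $\|u\|=1$, $Z=(z_1+z_2)/\sqrt2$ and $\xi=(z_1-z_2)/\sqrt2$, and expand
\[
u(z_1)u(z_2)=\sum_\ell U_\ell(Z)\varphi_\ell(\xi),\qquad p_\ell=\|U_\ell\|^2 .
\]
By symmetry, $p_\ell$ is a probability distribution on the \emph{even} integers $\ell\geq0$. Setting $z_1=z_2$ gives $I=p_0/2\pi$. The lowering operator for $\ell$ is $B=(a_1-a_2)/\sqrt2$.

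Suppose that $\langle u,au\rangle=0$, and put $q=\langle u,a^2u\rangle$. Expanding $\|B(u\otimes u)\|^2$ and $\|B^2(u\otimes u)\|^2$ gives
\[
\sum\ell\,p_\ell=P,\qquad
\sum\ell(\ell-1)p_\ell=\tfrac12\big(\|a^2u\|^2+|q|^2\big)+P^2 .
\]
Consequently
\begin{equation}\label{var}
P\ge2(1-p_0),\qquad 2\Var\ell=2P+\|a^2u\|^2+|q|^2 .
\end{equation}

{\it Proof of Theorem~\ref{th:land}}: Let $v=au$, so that $P=\|v\|^2>0$. By Eqs.~\eqref{comm} and \eqref{EL}, $Lu$ lies in the domain of $a$, which justifies the computations below. Applying $a$ to $hu=0$ and using $[L,a]=-a$, we find
\begin{equation}
hv=-v .
\end{equation}
Thus $u$ and $v$ are eigenvectors of the self-adjoint operator $h$ with different eigenvalues, and $\langle u,au\rangle=0$. Equation~\eqref{var} applies, $0<p_0<1$, and both $v$ and $a^\dagger u$ are orthogonal to $u$. Pairing $hv=-v$ with $v$ gives $\lambda\langle v,T_uv\rangle=(\mu-1)P-\|a^2u\|^2$. The last term of $\mathcal L$ cancels in the average
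\begin{equation}\label{avg}
\tfrac12\big[Q(v)+Q(iv)\big]=-P+\lambda\langle v,T_uv\rangle=(\mu-2)P-\|a^2u\|^2 .
\end{equation}

We lower this value by adding a displacement of the cloud. For $\kappa\in\mathbb C$, the operator $Y=\kappa a^\dagger-\bar\kappa a$ generates magnetic translations, which commute with the map $u\mapsto T_uu$. Differentiating this relation and using Eq.~\eqref{EL} gives
\[
\mathcal LYu=[L,Y]u=(\kappa a^\dagger+\bar\kappa a)u .
\]
Since $\|a^\dagger u\|^2-\|au\|^2=1$, it follows that for $\beta\in\mathbb C$,
\[
Q(\beta v+Yu)=Q(\beta v)+2\RE\big[\kappa(\beta P+\bar\beta\bar q)\big]+|\kappa|^2 .
\]
The minimum over $\kappa$ is $Q(\beta v)-|\beta P+\bar\beta\bar q|^2$. It is nonnegative because $u$ is not a saddle. Average over $\beta=1$ and $\beta=i$, and use Eq.~\eqref{avg} with $\mu=P+\lambda I$. The result is $\lambda IP\ge2P+\|a^2u\|^2+|q|^2$, that is,
\begin{equation}\label{key}
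\frac{\lambda}{4\pi}\,p_0P\ge\Var\ell .
\end{equation}

The Cauchy-Schwarz inequality gives $P^2\le(1-p_0)\sum\ell^2p_\ell$, so $\Var\ell\ge P^2p_0/(1-p_0)$. Therefore
\begin{equation}\label{key2}
\frac\lambda{4\pi}\ge\frac P{1-p_0}\ge2 ,
\end{equation}
which proves $\lambda\ge8\pi$.

Next, $\|a^2u\|^2+P=\|Lu\|^2\ge P^2$, so $2\Var\ell\ge P+P^2$. Equation~\eqref{key} then gives $\lambda I\ge1+P$, and hence $\mu\ge1+2P$. On the other hand, $\lambda\ge8\pi$ and Eq.~\eqref{var} give $\mu\ge P+4p_0\ge4-P$. Thus $\mu\ge\max(1+2P,\,4-P)\ge3$.

Finally, Eq.~\eqref{key2} shows that
\[
E(u)-E(\varphi_0)=P-\frac{\lambda}{4\pi}(1-p_0)\le0 .
\]
Equality requires equality in the Cauchy-Schwarz step, so that $\ell$ takes only the values $0$ and $\lambda/4\pi$. For $\lambda>8\pi$ this forces $p_2=0$. The function $U_2$ is then zero, so the coefficient of $\xi^2$ in $f(z_1)f(z_2)$ vanishes, which means $ff''=f'^2$. Hence $f=Ce^{\alpha z}$. But then $\alpha=\langle u,au\rangle=0$, and $u$ is a multiple of $\varphi_0$, contrary to assumption. $\square$

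{\it Critical points without zeros}: For $\lambda\ne0$, every nonzero critical point other than the Gaussian has a zero. This is contained in the classification of \cite{GGT}, and it can be seen directly. If $f$ has no zeros, the bound $|f|\le Ce^{|z|^2/2}$ forces $f=Ce^{\alpha z^2+\beta z}$. Then $T_uu$ is given by a Gaussian integral and has no zeros. Since $-\lambda T_uu=(2\alpha z^2+\beta z-\mu)u$, we must have $\alpha=\beta=0$.

{\it The two simplest states}: We recall the second variations at $\varphi_0$ and $\varphi_1$ \cite{GGT,Linn}. Write $w=\sum w_m\varphi_m$ and use $\int|\varphi_k\varphi_m|^2=\binom{k+m}{k}2^{-k-m}/2\pi$. At $\varphi_0$,
\begin{equation}\label{Q0}
Q=\sum_{m\ge1}\Big[m-\frac\lambda{2\pi}\big(1-2^{1-m}\big)\Big]|w_m|^2 .
\end{equation}
This is positive definite for $\lambda<8\pi$, and $\varphi_0$ is a saddle for $\lambda>8\pi$. For the critical point $u_0$ of $F$, replace $\lambda/2\pi$ by $A$, so that positivity holds for $A<4$.

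For $A>1$, $F$ also has the critical point $u_1=\sqrt{4\pi(A-1)/\lambda}\,\varphi_1$. With $k=A-1$,
\begin{equation}\label{Q1}
Q=\sum_{m\ne1}\big[m-1-k+k(m+1)2^{1-m}\big]|w_m|^2+\sqrt2\,k\RE(w_0w_2).
\end{equation}
The block $(w_0,w_2)$ has determinant $k/2-1$, so $Q$ is positive definite for $3<A\le4$. At both $u_0$ and $u_1$ the amplitude direction decouples and is positive. Lastly, $F(u_0)=-\pi A^2/\lambda$ and $F(u_1)=-2\pi(A-1)^2/\lambda$, so $F(u_1)<F(u_0)$ for $A\ge4$.

\section{Long-time behaviour of the reduced flows}
\label{app:B}

We treat both flows together. Let $\F=E$ for Eq.~\eqref{red1}, regarded as a flow on the projective space of $\LL$. Let $\F=F$ for Eq.~\eqref{red2}, regarded as a flow on $\LL$. Write $S_s$ for the flow and $V$ for the domain of $a$ in $\LL$.

The operator $-\zeta L$ generates a compact analytic semigroup, and the nonlinearity is smooth. By standard theory \cite{Henry}, for $s>0$ the map $S_s$ is smooth into the domain of $L$, and $DS_s$ is compact on $\LL$. The sublevel sets of $\F$ are bounded in $V$, hence compact in $\LL$. For $E$ this follows from $I\le1/2\pi$. For $F$ it follows from $A\|u\|^2\le P/2+C\sqrt I$, obtained by applying H\"older's inequality to the modes $m\le2A$. Orbits are therefore global and precompact in $V$ for $s\geq1$. By Eqs.~\eqref{lyap} and \eqref{F}, their limit points are critical.

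We also need backward uniqueness, which follows from the argument of \cite{BT}. Suppose $w'=-\zeta Lw+M(s)w$ with $M$ real-linear and bounded, and put $\Lambda=\|aw\|^2/\|w\|^2$. Then
\[
\|w\|^2\Lambda'=-2(\RE\zeta)\|(L-\Lambda)w\|^2+2\RE\langle(L-\Lambda)w,Mw\rangle
\le\frac{\|M\|^2\|w\|^2}{2\RE\zeta}.
\]
So $\Lambda$ and $(\log\|w\|)'$ stay bounded on finite intervals away from $s=0$, and $w$ cannot reach zero. This shows that nonzero solutions stay nonzero. Applied to the adjoint of the linearized equation, it shows that $DS_s$ has dense range.

\begin{lemma}\label{lem:flow}
(a) Each sublevel set contains finitely many critical values. In a suitable rotating frame, every critical point is fixed and every orbit converges.

(b) Consider a critical point fixed by the flow up to a phase. If $Q$ is positive definite modulo the phase, the linearized flow decays exponentially modulo the phase. At a saddle it has spectral radius greater than one.

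(c) The initial data that converge to saddles form a meagre set.
\end{lemma}

{\it Proof.} (a) If $\lambda=0$, the critical points are the isolated points $\varphi_m$, and the claim follows because limit sets are connected. Let $\lambda\ne0$. Rotations $e^{i\theta L}$ and phases commute with the nonlinearity. In a rotating frame we may therefore replace $\zeta$ in the linear term by $\zeta'=\zeta c/\lambda$, which has the same real part. The flow becomes $\partial_su=-\zeta'\nabla\F$, where $\nabla\F$ is the vector inside the norm in Eq.~\eqref{lyap} or \eqref{F}.

We use the {\L}ojasiewicz-Simon inequality \cite{Simon}, in the form of \cite[Theorem 1]{FM}. If $\F$ is real analytic on $V$, and its Hessian at a critical point $u_*$ is Fredholm of index zero from $V$ to $V^*$, then
\[
|\F(u)-\F(u_*)|^\theta\le C\|\nabla\F(u)\|_{V^*}
\]
near $u_*$, for some $\theta\in[\frac12,1)$. The hypothesis holds here, in an affine chart in the case of $E$, because the Hessian is $L+1$ plus a compact operator. The inequality makes $\F$ locally constant on the critical set. The critical points in a sublevel set form a compact subset of $V$, so they have finitely many values. Near a limit point $u_*$ of an orbit, the inequality gives $\|\partial_su\|\le-C\,\partial_s[\F(u)-\F(u_*)]^{1-\theta}$. The orbit thus has finite length and converges.

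(b) Expand Eq.~\eqref{lyap} or \eqref{F} to second order at the fixed point. Along the linearized flow,
\[
\frac{d}{ds}Q(w)=-2(\RE\zeta)\|\mathcal Lw\|^2 ,
\]
where $\mathcal L$ now denotes the Hessian operator on the tangent space. Its spectrum is discrete, so $\|\mathcal Lw\|^2\ge\kappa|Q(w)|$ for some $\kappa>0$. If $Q$ is positive definite, it decays exponentially. If $Q(w)<0$ initially, then $-Q(w)$ grows exponentially, and so does $\|w\|$, since $-Q(w)\le C\|w\|^2$.

(c) This is the usual argument that saddles are avoided (compare \cite{Lee}). At a saddle, $DS_1$ is compact with spectral radius greater than one. Split the tangent space at a circle $|\sigma|=\rho>1$ that lies inside the spectral radius and avoids the spectrum, and choose adapted norms. On a small closed ball $U$ around the saddle, the following holds. If two points differ by a vector in the open cone $\|w_+\|>\|w_-\|$, so do their images under $S_1$, and $\|w_+\|$ grows by at least the factor $\rho$. Two orbits that stay in $U$ forever can therefore never differ by such a vector.

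It follows that the closed set $\{u:S_ku\in U\text{ for all integers }k\ge n\}$ has empty interior. Indeed, at an interior point $u$, the density of the range provides $w$ with $DS_n(u)w$ in the cone. The orbits of $u$ and $u+\epsilon w$ then give a contradiction for small $\epsilon$. By separability, the interiors of countably many balls $U$ cover all the saddles. $\square$

We combine this lemma with Baire's theorem, Theorem~\ref{th:land} and Eq.~\eqref{Q0}. Rotating frames affect neither the energy nor the Gaussian, so we obtain two conclusions.

(R1) For Eq.~\eqref{red1} with $\lambda<8\pi$, and for Eq.~\eqref{red2} with $0<A<3$, the Gaussian is asymptotically stable modulo the phase. Its basin is open and dense.

(R2) For Eq.~\eqref{red1} with $\lambda>8\pi$, the data whose energy eventually falls below $E(\varphi_0)$ form an open dense set.

\section{From the lowest Landau level to the full equations}
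\label{app:C}

Let $\Phi_\delta$ be either the map \eqref{Phi} or the time-one map of Eq.~\eqref{real}.

\begin{lemma}\label{lem:approx}
Let $\mathcal C\subset X$ be compact with $\Pi\psi\ne0$ on $\mathcal C$, and let $0<s_0<s_1$. On a neighbourhood of $\mathcal C$ in $X$, we have $\Phi_\delta^n-S_{n\delta}\Pi\to0$ in $C^1$ as $\delta\to0$, uniformly for $s_0\le n\delta\le s_1$.
\end{lemma}

{\it Proof.} Write $\Phi_\delta=R+\delta G_\delta$, with $R=(1+\zeta K)^{-1}$ or $R=e^{-\zeta K}$. In both cases $R$ is a normal contraction on $X$ and on $L^2$, and it commutes with $\Pi$. The Neumann series or Duhamel's formula gives, respectively,
\begin{align*}
G_\delta(\psi)&=-\zeta c\,R\big(|\psi|^2R\psi\big)/\|\psi\|^2+O(\delta),\\
G_\delta(\psi)&=\zeta\int_0^1e^{-\zeta K(1-t)}\big(A-c|\psi_t|^2\big)\psi_t\,dt+O(\delta),
\qquad\psi_t=e^{-\zeta Kt}\psi .
\end{align*}
By Eq.~\eqref{prod}, $G_\delta$ is bounded in $C^2$, uniformly in $\delta$, on each region $\|\psi\|\ge r$, $\|\psi\|_X\le1/r$. Choose $r$ so that the data and their reduced orbits up to time $s_1$ lie well inside this region, and cut off $G_\delta$ smoothly outside it.

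Write the reduced equation as $\partial_su=-\zeta Lu+G(u)$. The formulas above give $\Pi G_\delta(u)\to G(u)$ for $u\in\LL$. The convergence is uniform on compact sets, because the maps are uniformly Lipschitz. Moreover, for each $\sigma>0$,
\[
\|R^n-e^{-\zeta n\delta L}\Pi\|\to0\qquad\text{uniformly for }\sigma\le n\delta\le s_1 .
\]
Indeed, on the higher levels $\|R\|\le\rho<1$. On $\varphi_m$ both operators have modulus at most $(1+\sigma m\RE\zeta)^{-1}$, and their difference tends to zero for each fixed $m$.

Now compare
\[
\psi^n=R^n\psi^0+\delta\sum_{k<n}R^{n-1-k}G_\delta(\psi^k)
\]
with Duhamel's formula for $u(s)=S_s\Pi\psi^0$. The terms with $k\delta<\sigma$ or $(n-1-k)\delta<\sigma$ contribute $O(\sigma)$. For $s\ge\sigma$ the orbits $u(s)$ lie in a compact set and are equicontinuous, so the remaining Riemann sums converge uniformly. Hence $e_n=\|\psi^n-u(n\delta)\|_X$ satisfies
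\[
e_n\le C\sigma+o(1)+C\delta\sum_{\sigma\le k\delta<n\delta}e_k\qquad(n\delta\ge\sigma).
\]
Gronwall's inequality, followed by $\sigma\to0$, gives uniform convergence.

The cutoff is never active. For $n\delta\ge\sigma$ this follows from the convergence. For $n\delta\le\sigma$ it follows from $\psi^n=R^n\psi^0+O(\sigma)$, since the norms of $R^n\psi^0$ decrease with $n$. Finally, the bounds $\|D\Phi_\delta\|\le1+C\delta$ and $\|D^2\Phi_\delta\|\le C\delta$ keep $\Phi_\delta^n$ bounded in $C^2$. Interpolation gives convergence in $C^1$ on a smaller neighbourhood. $\square$

From now on we identify states that differ by a phase, or by a scalar factor in the case of the iteration. For Eq.~\eqref{real} it suffices to consider integer times. Near a compact subset of $\LL$, its flow over a time $t\le1$ is $e^{-\zeta Kt}+O(\delta)$, which moves points arbitrarily little.

{\it Stable stationary states}: Let $u_*$ be $\varphi_0$, $u_0$ or $u_1$, in a range where $Q$ is positive definite. By Lemma~\ref{lem:flow}(b), for large $s$ the derivative of $S_s\Pi$ at $u_*$ has norm less than $1/4$. By Lemma~\ref{lem:approx}, $\Phi_\delta^n$ with $n=\lceil s/\delta\rceil$ is then a contraction of a fixed small ball around $u_*$, for all small $\delta$. It has a unique fixed point $\psi_\delta$, which attracts the ball exponentially, and $\psi_\delta\to u_*$ in $X$.

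The map $\Phi_\delta$ commutes with $\Phi_\delta^n$ and keeps $\psi_\delta$ in the ball, so it fixes $\psi_\delta$. The same holds for the flow of Eq.~\eqref{real} at times $t\le1$. Thus $\psi_\delta$ is an asymptotically stable stationary state. If $u_*=u_1$, it contains a vortex.

{\it Absence of zeros}: Let $u_*$ be the Gaussian. By uniqueness, rotations change $\psi_\delta$ only by a phase. Since $\psi_\delta(0)\ne0$, the state is radial. It therefore solves
\[
-\tfrac12\nabla^2\psi_\delta+\tfrac12r^2\psi_\delta+\delta c|\psi_\delta|^2\psi_\delta=\nu\psi_\delta ,
\]
and pairing with $\varphi_0$ gives $\nu=1+O(\delta)$. It has no zero for $r\le2$, because it is uniformly close to $u_*$. Suppose it vanishes at some $r_0>2$. Multiply the equation by $\bar\psi_\delta$, integrate over $r>r_0$ and take the real part:
\[
\int_{r>r_0}\Big\{\tfrac12|\nabla\psi_\delta|^2+\big[\tfrac12r^2-1+O(\delta)\big]|\psi_\delta|^2\Big\}=0 .
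\]
Then $\psi_\delta=0$ for $r>r_0$, and hence everywhere by uniqueness for the radial equation. This is a contradiction, so $\psi_\delta$ is vortex free. Together with Eqs.~\eqref{Q0} and \eqref{Q1}, this proves Theorem~\ref{th:real}(iii), and Theorem~\ref{th:real}(ii) for $3<A\le4$.

{\it Convergence from generic data}: Let $\mathcal O$ be the inverse image under $\Pi$ of the basin in (R1). It is open and dense in $X$, because $\Pi:X\to\LL$ is continuous and open. For a compact $\mathcal C\subset\mathcal O$, the reduced flow brings $\Pi\mathcal C$ well inside the above ball in a finite time. By Lemma~\ref{lem:approx}, the full dynamics does the same to $\mathcal C$ for small $\delta$. This proves Theorems~\ref{th:iter}(i) and \ref{th:real}(i).

{\it Persistence of vortices}: Let $e$ be a noncritical value of $\F$ below its value at the Gaussian, and let $\mathcal S=\{\F\le e\}$. The critical points in $\mathcal S$ form a compact invariant set $\mathcal K$. They are nonzero, and each has a zero by Appendix~\ref{app:A}. Hence all functions in some neighbourhood of $\mathcal K$ in $X$ contain a vortex.

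The continuous function $\F\circ S_1\Pi$ is less than $e$ on $\mathcal S$, and therefore on a small uniform neighbourhood $\mathcal N$ of $\mathcal S$ in $X$. By Lemma~\ref{lem:approx}, the map $\Phi_\delta^{\lceil1/\delta\rceil}$ sends $\mathcal N$ into itself for small $\delta$. Let $\psi_j$ be an orbit of this map in $\mathcal N$, and put $v_j=S_1\Pi\psi_j\in\mathcal S$. Then $\psi_{j+1}=v_j+o(1)$ and
\[
\F(v_{j+1})=\F(v_j)-D(v_j)+o(1),\qquad D(v)=\F(v)-\F(S_1v)\ge0 ,
\]
uniformly in $j$ as $\delta\to0$. The function $D$ is lower semicontinuous on $\mathcal S$ and vanishes only on $\mathcal K$. So a small $D(v)$ forces $v$ to be close to $\mathcal K$, and $\F(v)$ to be close to a critical value.

Fix $\sigma>0$ smaller than a quarter of every gap between the finitely many critical values in $\mathcal S$. For small $\delta$, $\F(v_j)$ rises by at most $\sigma$ in one step. It falls by a fixed amount whenever it is farther than $\sigma$ from all critical values. It therefore eventually stays within $2\sigma$ of a single critical value, and from then on $D(v_j)\le5\sigma$. If $\sigma$ is small enough, the $v_j$ then remain as close to $\mathcal K$ as we wish. By Lemma~\ref{lem:approx} and the invariance of $\mathcal K$, so do all the intermediate iterates, which thus contain a vortex.

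For $\lambda>8\pi$, let $\mathcal O$ be the inverse image under $\Pi$ of the set in (R2). A compact subset of $\mathcal O$ reaches $\mathcal N$ in a finite slow time, for a suitable $e$ and all small $\delta$. This proves Theorem~\ref{th:iter}(ii). For $A>4$, choose $e$ between $F(u_1)$ and $F(u_0)$. The nonempty open set $\mathcal N$ then completes the proof of Theorem~\ref{th:real}(ii). $\square$

\end{document}
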